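\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathsf{S}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator*{\fp}{fp}

\title{The E-product of Wick polynomials on a Riemannian manifold\\
from a flow of parametrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dappiaggi, Drago and Rinaldi showed that the Wick powers of a scalar field on a
Riemannian manifold admit a local and covariant renormalized product, the
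E-product. We give a short proof of this theorem, in every dimension $D\geq2$,
for any given Wick powers, and including derivatives of the field together with
the Leibniz rule. We let the support of a parametrix shrink to the diagonal.
Along this curve of parametrices, equivariance is a triangular system of
ordinary differential equations, which we solve by finite part integrals in one
variable. Neither a scaling expansion nor a theorem on the extension of
distributions is needed. We then classify the renormalization ambiguities,
without using the Peetre--Slov\'ak theorem.
\end{abstract}

\section{Introduction}

In the algebraic approach to quantum field theory, perturbation theory rests on
two constructions for the free field: its Wick powers and their renormalized
products. On a curved background both should be determined by the local geometry
alone \cite{BFV03}. For globally hyperbolic spacetimes, Brunetti and Fredenhagen
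\cite{BF00} adapted the method of Epstein and Glaser, and Hollands and Wald
\cite{HW01,HW02,HW05} obtained products which are local and covariant. Khavkine
and Moretti \cite{KM16} later classified Wick powers without assuming analytic
dependence on the metric.

The Riemannian theory was developed by Dappiaggi, Drago and Rinaldi \cite{DDR19},
after work of Keller \cite{Kel09} in flat space. There an observable is an
equivariant function on the affine space of parametrices of an elliptic operator.
The central result is the existence of Wick monomials, which define the E-product
of Wick powers \cite[Sec.~5.1]{DDR19}. The proof follows \cite{HW02}. A product
of $n+1$ factors is glued off the diagonal from shorter ones and reduced to
numerical distributions by a local Wick expansion. These are split by a scaling
expansion into curvature terms and a remainder, which are extended by two
different theorems and then symmetrized. The Leibniz rule needs a further
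argument, from \cite{HW05}.

Other methods are available. Renormalized Feynman amplitudes which factorize have
been built on Riemannian manifolds from distributions of moderate growth
\cite{Da14}, and from zeta regularization and blow-ups \cite{DZ17}. In Lorentzian
signature, \cite{GHP15} combines analytic regularization with a forest formula.
Kopper and M\"uller \cite{KoM07} renormalize the $\varphi^4_4$ model on Riemannian
manifolds by means of Polchinski's flow equation \cite{Pol84} and heat kernel
bounds; see \cite{Bo26} for a recent position space version of that method.
Costello \cite{Cos11} subtracts the singular part of small scale expansions of
Feynman weights, and in \cite{CG21} effective interactions are indexed by
parametrices. The relation between flow equations and Epstein--Glaser
renormalization is studied in \cite{BDF09,Du12}.

In this paper we derive all the axioms of \cite{DDR19} from a flow equation. On a
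Riemannian manifold a parametrix can be cut off at distance $r$ from the diagonal
and still be a parametrix, $P_r$. An equivariant function is determined by its
values along this curve, where its connected parts obey Polchinski's equation.
The right hand side in degree $N$ involves only lower degrees, so that only the
integration constants have to be chosen. We require the finite part at $r=0$ to
vanish. The analysis is contained in Lemma~\ref{lem:tame}: in the variables
$(x_i-x_1)/r$, every term is a smooth function of $r\geq0$, up to powers of $r$
and of $\log r$. No choice of coordinates or of a basis of fields enters the
prescription, and this gives covariance, symmetry and the Leibniz rule.

The flow equation and the use of finite parts come from the works above, of which
\cite{KoM07} and \cite{Cos11} are the closest to ours. Propagators of finite range
are a standard tool \cite{BGM04}, and integrating over scales a kernel which is
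smooth in rescaled variables is familiar from pseudodifferential calculus
\cite{DS14}. What we add is the observation that, combined, these ideas give the
locally covariant theorem with almost no estimates.

We also recover the classification of the ambiguities \cite[Sec.~5.2]{DDR19}.
There the induction is the usual one \cite{HW03,BDF09}, and polynomial dependence
on the curvature follows from a dilation argument as in \cite{Ep75,HW02}. We do
not treat the principle of perturbative agreement. This is an additional
normalization condition, which is imposed for $D>2$ in \cite[Sec.~6.2]{DDR19} by
reference to \cite{HW05}, and we do not claim that our prescription satisfies it.

\medskip\noindent
The plan is the following. Section~\ref{sec:setting} recalls the Hadamard
representation and Section~\ref{sec:axioms} states the axioms. The existence
theorem is proved in Section~\ref{sec:existence}, while
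Section~\ref{sec:uniqueness} is devoted to the ambiguities.

\subsection{General Setting}\label{sec:setting}

Fix $D\geq2$ and put $d=(D-2)/2$. A \emph{background} $(M;h)$ is a connected,
oriented $D$-manifold without boundary, not necessarily compact, with a triple
$h=(g,A,c)$ made of a Riemannian metric, a one-form and a function. It carries the
operator
\[
 E=-(\nabla_j-A_j)g^{jk}(\nabla_k+A_k)+c\,.
\]
An \emph{arrow} is an orientation preserving open embedding $\chi\colon M\to M'$
with $\chi^*h'=h$. For $\lambda>0$ we put $h_\lambda=(\lambda^{-2}g,A,\lambda^2c)$.
A \emph{smooth family} $h(s)$, $s\in\R^n$, is jointly smooth and independent of
$s$ outside a compact subset of $M$.

A \emph{parametrix} is a real symmetric distributional kernel $P$, relative to the
volume $\mu_g$, which inverts $E$ up to a smooth kernel. Parametrices are smooth
off the diagonal, and they form an affine space over the real symmetric smooth
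kernels $W$. If $P$ is a parametrix for $h$, then $\lambda^{2d}P$ is one for
$h_\lambda$.

\begin{remark}\label{rem:hadamard}
The only fact about $E$ that we need is Hadamard's classical construction
\cite[Chap.~5]{Ga98}, \cite[Sec.~17.4]{Ho3}. Let $\sigma$ be half the squared
geodesic distance. Near the diagonal, every parametrix differs by a smooth
function from
\[
 H=U\sigma^{-d}+V\log\sigma\,.
\]
Here $U$ and $V$ are smooth and real, with $V=0$ for odd $D$ and $U=0$ for $D=2$.
They are Borel sums of series in $\sigma$, whose coefficients solve transport
equations along geodesics. We replace them by their symmetric parts, and we call
\emph{Hadamard pair} any real symmetric $(U,V)$ with the resulting Taylor series
along the diagonal. Thus two pairs differ by functions which are flat on the
diagonal. The transport equations show that pairs pull back under arrows, that
$(U,\lambda^{2d}V)$ is a pair for $h_\lambda$, and that along a smooth family
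pairs can be chosen jointly smooth. A family of parametrices $P(s)$ is
\emph{smooth} if it is jointly smooth off the diagonal and $P(s)-H(s)$ is jointly
smooth near it. Cutting off $H(s)$ produces such families.
\end{remark}

\section{Wick Powers and Wick Monomials}\label{sec:axioms}

Let $I$ be a finite non-empty set of labels. We denote by $\F_I$ the space of
compactly supported smooth densities on $M^I$ which depend polynomially on the
finite order jets of fields $\varphi_i$ at $x_i$, $i\in I$. In a product of
charts, an element of $\F_I$ is a finite sum of terms $f\,\m\,dx$, where $f$ is a
complex test function and $\m$ is a monomial in the variables
$u_i^\alpha=\partial^\alpha\varphi_i(x_i)$. \emph{Degree} always means total degree
in these variables, and the subscript $1$ stands for a set with one label. One may
also allow $\alpha=0$ only. Everything in Sections~\ref{sec:axioms}
and~\ref{sec:existence}, apart from the Leibniz rule, applies verbatim to this
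case \emph{without derivatives}.

A \emph{form} on $\F_I$ is a linear map $t\colon\F_I\to\mathbb C$ whose
\emph{components} $f\mapsto t(f\,\m\,dx)$ are distributions. Supports, wave front
sets and tensor products of forms are those of their components.

For $\varphi\in C^\infty(M)$, let $F^\varphi$ be obtained from $F\in\F_I$ by the
shift $u_i^\alpha\mapsto u_i^\alpha+\partial^\alpha\varphi(x_i)$. For a smooth
symmetric kernel $W$ and a splitting $I=J\sqcup J'$ we put
\[
 \Delta^{ij}_W=\sum_{\alpha,\beta}(\partial^\alpha\otimes\partial^\beta W)(x_i,x_j)
 \frac{\partial^2}{\partial u_i^\alpha\partial u_j^\beta}\,,\qquad
 \Upsilon_W=\frac12\sum_{i,j\in I}\Delta_W^{ij}\,,\qquad
 \Delta_W^{J,J'}=\sum_{i\in J,\,j\in J'}\Delta^{ij}_W\,.
\]
These operators commute, lower the degree by two and do not enlarge supports. If
$W=\psi\otimes\psi$, then $\Delta_W^{ij}$ is the derivative in the direction $\psi$
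with respect to $\varphi_i$ and $\varphi_j$. Such kernels span a dense subspace,
so that identities linear in $W$ need only be checked on them. In particular
$\Delta^{ij}_W$ is independent of the charts. It also commutes with the
\emph{total derivatives} $L_{X,l}$, which take the Lie derivative of the density
$F((\varphi_i)_i)$ in the variable $x_l$ along a vector field $X$.

On polynomial functionals $G$ of a single field $\varphi$ we use the notation of
\cite{DDR19},
\[
 \Upsilon_WG=\tfrac12\langle W,G^{(2)}\rangle\,,\qquad
 G\cdot_PG'=\sum_{k\geq0}\frac1{k!}\langle G^{(k)},P^{\otimes k}G'^{(k)}\rangle\,.
\]

\begin{definition}\label{def:monomials}
A \emph{family of Wick monomials} assigns to each background, each $I$, each
parametrix $P$ and each $\varphi\in C^\infty(M)$ a form
$F\mapsto\Phi_I[M;h](F,P,\varphi)$ on $\F_I$, with the following properties.
\begin{enumerate}
\item \emph{Covariance.} For every arrow,
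$\Phi_I[M';h'](\chi_*F,P',\varphi')=\Phi_I[M;h](F,\chi^*P',\chi^*\varphi')$. The
forms are real and invariant under bijections of label sets. They are
\emph{equivariant}: $\Phi_I(F,P+W,\cdot)=\exp[\Upsilon_W]\Phi_I(F,P,\cdot)$.
\item \emph{Field dependence.} $\Phi_I(F,P,\varphi)=\Phi_I(F^\varphi,P,0)$, and
$\Phi_1(F,P,\varphi)=\int_MF(\varphi)$ if $F$ has degree at most one.
\item \emph{Support factorization.} Let $I=J\sqcup J'$ and let
$C_{J,J'}\subset M^I$ be the set where $x_i\neq x_j$ for all $i\in J$, $j\in J'$.
If $F\otimes F'$ is supported in $C_{J,J'}$, then
$\Phi_I(F\otimes F',P,\cdot)=\Phi_J(F,P,\cdot)\cdot_P\Phi_{J'}(F',P,\cdot)$.
\item \emph{Scaling.} If $F$ is homogeneous of degree $N$, then
$\lambda^{-Nd}\Phi_I[M;h_\lambda](F,\lambda^{2d}P,\lambda^d\varphi)$ is a
polynomial in $\log\lambda$ of degree at most $N$.
\item \emph{Microlocal condition.} For smooth families $h(s)$ and $P(s)$, the form
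$\Phi_I[M;h(s)](\cdot,P(s),0)$ is continuous in $s$. Its wave front set on
$\R^n\times M^I$ contains only covectors $\tau\,ds+\sum_ip_i\,dx_i$ such that
\begin{equation}\label{eq:wf}
 \tau=0\,,\qquad \sum_{i:\,x_i=x}p_i=0\quad\text{for every }x\in M\,.
\end{equation}
\end{enumerate}
A \emph{family of Wick powers} is an assignment $\Phi_1$ with properties 1, 2, 4
and 5. A family obeys the \emph{Leibniz rule} if it vanishes on all total
derivatives $L_{X,l}F$.
\end{definition}

\begin{remark}
The Wick monomial $\Phi^{(k_1,\dots,k_\ell)}(f)$ of \cite{DDR19} is $\Phi_I(F)$ for
$F=f\prod_i(u_i^0)^{k_i}\mu_g^{\otimes\ell}$, and likewise with derivatives. The
E-product of $\Phi_1(F_1),\dots,\Phi_1(F_\ell)$ is
$\Phi_I(F_1\otimes\dots\otimes F_\ell)$, a polynomial functional of $\varphi$ with
compactly supported distributional kernels. Property 2 is the axiom of
\cite{DDR19} on functional derivatives, integrated by Taylor's formula. Property 4
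is almost homogeneous scaling with dimension $Nd$ and order at most $N$. Indeed
rescalings form a group, so the coefficient of $\log^j\lambda$ again has this
property, with degree at most $N-j$. For $|I|=1$, property 5 is joint smoothness
in $(s,x)$. In general, a non-zero covector obeying \eqref{eq:wf} has at least two
coinciding points whose covectors add up to zero, which is the microlocal axiom of
\cite{DDR19}; on the thin diagonal \eqref{eq:wf} is their Axiom $\mathsf E2$. The
Leibniz rule is understood as in \cite{HW05}.
\end{remark}

By property 2, a family is equivalent to the collection of forms
$t_I(P)=\Phi_I(\cdot,P,0)$, and we work with these from now on. For $F$ homogeneous
of degree $N$ we put
\[
 (\Sc_\lambda t_I)[M;h](P)F=\lambda^{-Nd}\,t_I[M;h_\lambda](\lambda^{2d}P)F\,.
\]

\begin{lemma}
Equivariance, support factorization and scaling are equivalent, respectively, to
\begin{align}
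 &t_I(P+W)=t_I(P)\exp[\Upsilon_W]\,,\label{eq:equiv}\\
 &t_I(P)=\big(t_J(P)\otimes t_{J'}(P)\big)\exp[\Delta_P^{J,J'}]
   \quad\text{on }C_{J,J'}\,,\label{eq:fact}\\
 &\Sc_\lambda t_I\text{ is, in degree $N$, a polynomial in $\log\lambda$ of degree
   at most $N$.}\label{eq:scal}
\end{align}
If $t_I$ satisfies \eqref{eq:equiv}, so does $\Sc_\lambda t_I$.
\end{lemma}

\begin{proof}
The chain rule gives $\Upsilon_W[t(F^\varphi)]=t((\Upsilon_WF)^\varphi)$ for
$W=\psi\otimes\psi$, hence for all $W$. In the same way the contractions in
$\cdot_P$ become $\Delta_P^{J,J'}$, since $P$ is smooth where it is needed. This
proves the first two equivalences, because tensor products span a dense set of
test functions. For $F$ of degree $N$, the part of degree $k$ of
$F^{\lambda^d\varphi}$ is $\lambda^{(N-k)d}$ times that of $F^\varphi$. Hence the
expression in property 4 equals $(\Sc_\lambda t_I)(P)F^\varphi$. The last claim
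holds because $\Upsilon_{\lambda^{2d}W}=\lambda^{2d}\Upsilon_W$ lowers the degree
by two.
\end{proof}

\begin{example}\label{ex:powers}
Wick powers exist: one can take the Hadamard prescription \cite{HW01,DDR19},
\[
 t_1(P)F=\int_M\big(\exp[\Upsilon_{P-H}]F\big)\big|_{u=0}\,.
\]
Only the Taylor series of $P-H$ along the diagonal enters, so properties 1, 2 and
5 follow from Remark~\ref{rem:hadamard}. Moreover
$\Sc_\lambda t_1=t_1\exp[2\log\lambda\,\Upsilon_V]$, which gives \eqref{eq:scal}.
The Leibniz rule holds since $\Upsilon_{P-H}$ commutes with total derivatives.
\end{example}

\section{Existence of the E-Product}\label{sec:existence}

\begin{theorem}\label{thm:main}
Every family of Wick powers, with or without derivatives, is the member $\Phi_1$
of a family of Wick monomials. If the Wick powers obey the Leibniz rule, the Wick
monomials can be chosen to obey it too.
\end{theorem}

We fix the Wick powers $t_1$ and proceed in four steps.

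\subsection{First Step: The Flow Equation}

Fix once and for all a real $\theta\in C^\infty(\R)$ equal to $1$ on
$(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Given a background and a Hadamard
pair, set
\begin{equation}\label{eq:Pr}
 P_r=\theta\Big(\frac{\sigma}{r^2}\Big)
 \Big(U\sigma^{-d}+V\log\frac{\sigma}{r^2}\Big)\,,\qquad K_r=r\partial_rP_r\,.
\end{equation}
Over any relatively compact open set, and for small $r>0$, these kernels are well
defined and vanish at distances larger than $r$. Both $K_r$ and $P-P_r$ are smooth
there, for every parametrix $P$. All identities below are meant over such a set
and for small $r$. A form obeying \eqref{eq:equiv} can then be evaluated at $P_r$,
by $t_I(P_r)=t_I(P)\exp[\Upsilon_{P_r-P}]$.

We need two properties of \eqref{eq:Pr}. First, with the pair $(U,\lambda^{2d}V)$
for $h_\lambda$,
\begin{equation}\label{eq:Prscale}
 P_r[h_\lambda]=\lambda^{2d}P_{\lambda r}[h]\,.
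\end{equation}
Secondly, in a chart, $\hat\sigma=r^{-2}\sigma(x+r\xi,x+r\xi')$ is smooth up to
$r=0$, because $\sigma$ vanishes to second order on the diagonal. Hence so is
\[
 r^{D-2}K_r(x+r\xi,x+r\xi')=-2\hat\sigma\,\theta'(\hat\sigma)
 \big(U\hat\sigma^{-d}+r^{D-2}V\log\hat\sigma\big)-2r^{D-2}\theta(\hat\sigma)V\,.
\]
Differentiating in $\xi$ and $\xi'$, we see that every derivative
$\mathsf K_r=\partial^\alpha\otimes\partial^\beta K_r$ has the form
\begin{equation}\label{eq:K}
 \mathsf K_r(x+r\xi,x+r\xi')=r^{-m}\hat K(r,x,\xi,\xi')\,,\qquad m\in\N_0\,.
\end{equation}
Here $\hat K$ is smooth up to $r=0$, jointly with $s$ along a smooth family, and it
vanishes for large $|\xi-\xi'|$.

The \emph{connected parts} $\kappa_I$ of a collection of forms $t_I$ are defined
recursively by
\begin{equation}\label{eq:conn}
 t_I=\sum_{\wp}\bigotimes_{J\in\wp}\kappa_J\,,
\end{equation}
where $\wp$ runs over the partitions of $I$. Thus $\kappa_1=t_1$, and each
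$\kappa_I$ is a linear combination of tensor products of the $t_J$.

\begin{lemma}\label{lem:flow}
Let the forms $t_I(r)$ depend smoothly on $r$. Then all the forms
$t_I(r)\exp[\Upsilon_{P-P_r}]$ are independent of $r$ if and only if, for all $I$,
\begin{equation}\label{eq:flow}
 r\partial_r\kappa_I=R_I\,,\qquad
 R_I:=\kappa_I\Upsilon_{K_r}
 +\sum_{\{J,J'\}}(\kappa_J\otimes\kappa_{J'})\,\Delta_{K_r}^{J,J'}\,,
\end{equation}
where the sum is over the unordered splittings of $I$ into two non-empty sets.
\end{lemma}

\begin{proof}
The first condition says that $r\partial_rt_I=t_I\Upsilon_{K_r}$. In
$(\bigotimes_{J\in\wp}\kappa_J)\Upsilon_{K_r}$, a pair of labels either lies in one
block or joins two blocks. Merging the two blocks in the second case, we obtain
\[
 r\partial_rt_I-t_I\Upsilon_{K_r}=\sum_\wp\sum_{J\in\wp}
 (r\partial_r\kappa_J-R_J)\otimes\bigotimes_{J'\in\wp\setminus\{J\}}\kappa_{J'}\,.
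\]
The claim follows by induction on $|I|$.
\end{proof}

\subsection{Second Step: Tame Families of Distributions}

Suppose that a function of $\epsilon>0$ is a finite linear combination of the
functions $\epsilon^{-p}\log^q\epsilon$, $p,q\in\N_0$, plus a term which tends to
zero with $\epsilon$. Its \emph{finite part} $\fp_{\epsilon\to0}$ is the coefficient
of the term $p=q=0$. Finite parts of distributions are taken on each test function.

We call a family of distributions \emph{regular} if it is a smooth function of its
parameters with values in the Banach space $C^\nu(B)'$, for some $\nu\in\N_0$ and
some closed ball $B$ centred at the origin. Regular families are stable under
tensor products and under multiplication by jointly smooth functions.

In the next definition we carry along the parameter $s$ of a smooth family of
backgrounds and a number $\lambda>0$. They will give properties 5 and 4. We work
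in a chart around a point $x_0\in M$, and we do not display $s$.

\begin{definition}
A family $w(r)$ of distributions on $M^I$ is \emph{$N$-tame} at $x_0$ if the
following holds for every $o\in I$. On test functions supported near
$(x_0,\dots,x_0)$, for small $r$, locally in $s$ and for all $\lambda$, it is a
finite sum of terms
\begin{equation}\label{eq:tame}
 f\longmapsto r^{-m}\log^b r\,\log^{b'}\!\lambda
 \int\big\langle a(r,x),f(x+r\,\cdot)\big\rangle\,dx\,,
 \qquad m,b,b'\in\N_0\,,\quad b+b'\leq N\,.
\end{equation}
Here $f(x+r\xi)=f((x+r\xi_i)_{i\in I})$ with $\xi_o=0$. The family $a$ of
distributions in $(\xi_i)_{i\neq o}$ is independent of $\lambda$, and it is regular
in $(r,s,x)$ up to $r=0$.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $w$ on $M^J$ be $N$-tame and let $w'$ on $M^{J'}$ be $N'$-tame at $x_0$.
\begin{enumerate}
\item[(i)] If $i,j\in J$, then $\mathsf K_r(x_i,x_j)\,w$ is $N$-tame.
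\item[(ii)] If $i\in J$ and $j\in J'$, then $\mathsf K_r(x_i,x_j)\,w\otimes w'$ is
$(N+N')$-tame.
\item[(iii)] The finite part
$\displaystyle\fp_{\epsilon\to0}\int_{\lambda\epsilon}^rw(\rho)\frac{d\rho}\rho$
exists near $(x_0,\dots,x_0)$ and is $(N+1)$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to consider single terms \eqref{eq:tame}.

(i) By \eqref{eq:K}, the family $a$ is multiplied by a power of $r$ and by the
smooth function $\hat K(r,x,\xi_i,\xi_j)$.

(ii) By symmetry we may assume $o\in J$. Write $w'$ with $j$ as its distinguished
label and substitute $x_j=x+r\eta$. The powers of $r$ and the logarithms multiply,
and the new family is
\[
 \phi\longmapsto r^D\int\big\langle a(r,x)\otimes a'(r,x+r\eta),\,
 \hat K(r,x,\xi_i,\eta)\,\phi\big(\xi,(\eta+\xi'_l)_{l\in J'}\big)\big\rangle\,d\eta\,.
\]
The factor $\hat K$ confines $\eta$ to a bounded set, and no parameter appears in
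the argument of $\phi$. Hence this family is regular.

(iii) Let $G$ be smooth on $[0,1]$ and let $k\in\N_0$. Expanding $G$ at $0$ to order
$m$, we find, as $\delta\to0$,
\[
 \int_\delta^1G(v)\,v^{-m}\log^kv\,\frac{dv}v
 =\Lambda_k(G)-\frac{G^{(m)}(0)}{m!}\,\frac{\log^{k+1}\delta}{k+1}
 +\sum_{p=1}^m\delta^{-p}Q_p(\log\delta)+o(1)\,,
\]
with polynomials $Q_p$ and a linear form $\Lambda_k$ which is bounded on
$C^{m+1}([0,1])$. For $\delta=\lambda\epsilon/r$ the sum over $p$ has zero finite
part in $\epsilon$, while $\log^{k+1}\delta$ has finite part
$\log^{k+1}(\lambda/r)$. Therefore, for $G$ smooth on $[0,r]$, the substitution
$\rho=rv$ gives
\[
 \fp_{\epsilon\to0}\int_{\lambda\epsilon}^rG(\rho)\,\rho^{-m}\log^b\rho\,
 \frac{d\rho}\rho
 =r^{-m}\sum_{p+q\leq b+1}\log^pr\,\log^q\lambda\;
 \Lambda_{pq}\big(v\mapsto G(rv)\big)\,,
\]
with fixed bounded linear forms $\Lambda_{pq}$ on $C^{m+1}([0,1])$. Apply this to
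$G(\rho)=\int\langle a(\rho,x),f(x+\rho\,\cdot)\rangle dx$. The result is a sum of
terms \eqref{eq:tame} with one more logarithm at most, and with the families
\[
 \phi\longmapsto\Lambda_{pq}\big(v\mapsto\langle a(rv,x),\phi(v\,\cdot)\rangle\big)\,.
\]
If $a$ is smooth with values in $C^\nu(B)'$, these are smooth with values in
$C^{\nu+m+1}(B)'$, because derivatives in $(r,s,x)$ fall on $a$ only.
\end{proof}

\subsection{Third Step: Solution of the Flow Equation}

\begin{proposition}\label{prop:solution}
For every $\lambda>0$, the system \eqref{eq:flow} has exactly one solution
$\kappa_I^\lambda(r)$ such that
\begin{equation}\label{eq:norm}
 \kappa^\lambda_1(r)=(\Sc_\lambda t_1)(P_r)\,,\qquad
 \fp_{\epsilon\to0}\kappa_I^\lambda(\lambda\epsilon)=0\quad\text{for }|I|\geq2\,.
\end{equation}
Its components of degree $N$ are $N$-tame at every point. On the support of
$\kappa_I^\lambda(r)$ all mutual distances are at most $(|I|-1)r$.
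\end{proposition}

\begin{proof}
We argue by induction on the degree $N$. In degree $N$, the form $R_I$ involves only
components of total degree $N-2$, and it vanishes if $N\leq1$. Thus it is already
determined. By Lemma~\ref{lem:tame}(i) and (ii) it is $(N-2)$-tame. It has the
stated support, since $(|J|-1)r+r+(|J'|-1)r=(|I|-1)r$. For $|I|\geq2$, the only
possible solution of \eqref{eq:flow} and \eqref{eq:norm} is
\begin{equation}\label{eq:solution}
 \kappa_I^\lambda(r)=\fp_{\epsilon\to0}\int_{\lambda\epsilon}^rR_I(\rho)\,
 \frac{d\rho}{\rho}\,.
\end{equation}
Near a point of the thin diagonal, this finite part exists and is $N$-tame by
Lemma~\ref{lem:tame}(iii). Near any other point the integrand vanishes for small
$\rho$. The support bound is inherited from $R_I$. The form \eqref{eq:solution}
solves \eqref{eq:flow}, and it obeys \eqref{eq:norm} because
$\kappa^\lambda_I(r)-\kappa^\lambda_I(\lambda\epsilon)
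=\int_{\lambda\epsilon}^rR_I\,d\rho/\rho$.

For $|I|=1$, the form $(\Sc_\lambda t_1)(P_r)$ solves \eqref{eq:flow} by
equivariance. So it differs from the right hand side of \eqref{eq:solution} by a
term independent of $r$. Evaluate that term at one small $r$. By properties 4 and 5
of the Wick powers, it is a polynomial in $\log\lambda$ of degree at most $N$ and,
for each $\lambda$, a smooth function of $(s,x)$. Its coefficients are then smooth,
by interpolation, so it is $N$-tame.
\end{proof}

\begin{corollary}\label{cor:unique}
Given a background, a Hadamard pair and $\lambda>0$, there is exactly one collection
of forms $t_I^\lambda(P)$ which obeys \eqref{eq:equiv} and whose connected parts at
$P_r$ obey \eqref{eq:norm}. It is given, for any small $r$, by
\begin{equation}\label{eq:formula}
 t_I^\lambda(P)=\Big(\sum_\wp\bigotimes_{J\in\wp}\kappa_J^\lambda(r)\Big)
 \exp[\Upsilon_{P-P_r}]\,.
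\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:flow}, formula \eqref{eq:formula} is independent of $r$. It is
also independent of the relatively compact set over which we work, since all
operations in \eqref{eq:solution} commute with restriction to open subsets. It
clearly obeys \eqref{eq:equiv}. Conversely, by the same lemma, the connected parts
at $P_r$ of any collection obeying \eqref{eq:equiv} solve \eqref{eq:flow}.
\end{proof}

\subsection{Fourth Step: Verification of the Axioms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $t_I=t_I^{\lambda}$ with $\lambda=1$, and we define $\Phi_I$ by property 2.
For $|I|=1$ this returns the given Wick powers.

\emph{Independence of the Hadamard pair.} Let $P_r'$ be built from another pair.
Then $P_r'-P_r$ is supported at distance at most $r$ from the diagonal, on which the
difference of the pairs is flat. So all its derivatives are $O(r^\infty)$, locally
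uniformly. By \eqref{eq:tame}, each component of $t_I(P_r)$ is locally bounded by
$Cr^{-m}\|f\|_{C^\nu}$ for some $m$ and $\nu$. Hence
\[
 t_I(P'_r)-t_I(P_r)=t_I(P_r)\big(\exp[\Upsilon_{P'_r-P_r}]-1\big)
\]
is $O(r^\infty)$ in the same sense, and so is the difference of the connected parts.
Thus $t_I$ obeys \eqref{eq:norm} for the second pair as well, and
Corollary~\ref{cor:unique} applies.

\emph{Covariance.} Given an arrow, use on $M$ the pull-back of a pair on $M'$. Then
$P_r$ and $\kappa_1(r)$ pull back, and by induction so does \eqref{eq:solution}. This
recursion is also real and invariant under bijections of labels. Equivariance is part
of Corollary~\ref{cor:unique}.

\emph{Support factorization.} On a compact subset of $C_{J,J'}$ and for small $r$,
the blocks which meet both $J$ and $J'$ do not contribute to \eqref{eq:conn}, by the
support bound. Hence $t_I(P_r)=t_J(P_r)\otimes t_{J'}(P_r)$ there. Moreover
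$P_r(x_i,x_j)$ vanishes near this set for $i\in J$ and $j\in J'$. So
$\Upsilon_{P-P_r}$ is the sum of the corresponding operators for $J$ and for $J'$ and
of $\Delta_P^{J,J'}$. Inserting this in \eqref{eq:formula} gives \eqref{eq:fact}.

\emph{Scaling.} The forms $\Sc_\lambda t_I$ obey \eqref{eq:equiv}. By
\eqref{eq:Prscale}, their connected parts at $P_{\lambda\epsilon}[h]$ are, in degree
$N$, $\lambda^{-Nd}$ times those of $t_I[M;h_\lambda]$ at $P_\epsilon[h_\lambda]$.
They therefore obey \eqref{eq:norm}, and Corollary~\ref{cor:unique} gives
$\Sc_\lambda t_I=t_I^\lambda$. Now fix a point of $M^I$ and a small $r$. Near this
point, a partition contributes to \eqref{eq:formula} only if the points labelled by
each of its blocks coincide, and then every factor has the form \eqref{eq:tame}. This
proves \eqref{eq:scal}.

\emph{Microlocal condition.} We use the same local description, with a jointly smooth
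Hadamard pair. The operator $\exp[\Upsilon_{P(s)-P_r(s)}]$ has jointly smooth
coefficients, so it suffices to consider one contributing partition $\wp$. Choose a
label $o(J)$ in each block, and pass to the linear coordinates
\[
 y=\big(s,(x_{o(J)})_{J\in\wp}\big)\,,\qquad
 \xi_i=(x_i-x_{o(J)})/r\quad\text{for }i\in J\setminus\{o(J)\}\,.
\]
By \eqref{eq:tame}, each component of $\bigotimes_J\kappa_J(r)$ is a regular family
$a(y)$ of distributions in $\xi$. In particular it is continuous in $s$. If $\psi(y)$
is a test function, integration by parts in $y$ gives
\[
 |\widehat{\psi a}(\eta,\eta')|\leq C_k(1+|\eta|)^{-k}(1+|\eta'|)^\nu
 \quad\text{for all }k\,,
\]
with $\nu$ independent of $k$. Hence the covariable $\eta$ of $y$ vanishes on the wave
front set. The entries of $\eta$ are $\tau$ and the sums $\sum_{i\in J}p_i$. Each set
$\{i:x_i=x\}$ is a union of blocks, so \eqref{eq:wf} follows.

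\emph{Leibniz rule.} Suppose that $t_1$ vanishes on total derivatives. These preserve
the degree and commute with every $\Delta^{ij}_W$. If all the $\kappa_J$ vanish on
total derivatives of degree less than $N$, then $R_I$ vanishes on those of degree $N$,
and by \eqref{eq:solution} so does $\kappa_I$. By \eqref{eq:formula} the same holds
for $t_I(P)$.
\end{proof}

\begin{remark}
On linear fields we recover the product $\cdot_P$. Indeed, consider monomials of
degree at most one at each label, and let $|I|\geq2$. By induction, $R_I$ vanishes on
them unless $|I|=2$ and both degrees equal one, in which case it is a derivative of
$K_r$. Since $P_r\to0$ in $L^1_{\mathrm{loc}}$, formula \eqref{eq:solution} returns the
same derivative of $P_r$, and \eqref{eq:formula} becomes Wick's sum over pairings.
\end{remark}

\section{Uniqueness of the E-Product}\label{sec:uniqueness}

We now describe all families of Wick monomials. Nothing in this section is needed for
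Theorem~\ref{thm:main}.

\begin{definition}
A \emph{contact term} is a linear map $\zeta_I$ from $\F_I$ to the densities on $M$,
which depends only on the germ of its argument along the thin diagonal and which reads,
in a chart,
\begin{equation}\label{eq:contact}
 \zeta_I(f\,\m\,dx)=\sum_\beta\gamma_{\m\beta}(x)\,(\partial^\beta f)(x,\dots,x)\,dx\,.
\end{equation}
The sum is locally finite and the coefficients are smooth. In degree $N$ we put
$\Sc_\lambda\zeta_I[h]=\lambda^{-Nd}\zeta_I[h_\lambda]$. An assignment of contact terms
to all backgrounds is \emph{universal} if it is real, invariant under arrows and under
bijections of labels, and has two further properties. First,
$\Sc_\lambda\zeta_I=\zeta_I$. Secondly, in normal coordinates centred at $x$, the
$\gamma_{\m\beta}(x)$ are components of tensors built polynomially from $g$, the
Levi-Civita tensor, and the Riemann tensor, $A$, $c$ and their covariant derivatives.
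\end{definition}

A contact term defines a density $Z_I(F)\in\F_1$, in general with derivatives, by
$Z_I(F)(\varphi)=\zeta_I(F^\varphi)$. Given a family $t$ with derivatives, we put
\begin{equation}\label{eq:tZ}
 t_I^Z=\sum_\wp t_\wp\circ\bigotimes_{J\in\wp}Z_J\,,
\end{equation}
where in $t_\wp$ the blocks of $\wp$ serve as labels.

\begin{theorem}\label{thm:unique}
Let $t$ be a family of Wick monomials with derivatives. Every family of Wick monomials
$\hat t$, with or without derivatives, equals $t^Z$ for some universal contact terms.
Conversely, $t^Z$ is a family of Wick monomials for all universal contact terms such
that $\zeta_1(F)=F|_{u=0}$ in degree at most one.
\end{theorem}

For $|I|=1$ this is the classification of Wick powers. The analytic part of the proof
is the following lemma.

\begin{lemma}\label{lem:poly}
Let $\zeta_I$ be given in degree $N$ on all backgrounds. Assume that it is real,
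invariant under arrows and under bijections of labels, that its coefficients are jointly
smooth along smooth families, and that $\Sc_\lambda\zeta_I$ is a polynomial in
$\log\lambda$ of bounded degree. Then $\zeta_I$ is universal.
\end{lemma}

\begin{proof}
Write $\gamma[h]=\gamma_{\m\beta}[h](0)$ for a background given near $0\in\R^D$. This
number depends only on the germ of $h$. It is smooth along smooth families of germs,
since these can be cut off to smooth families on $\R^D$. Let $h$ be written in normal
coordinates, and put
\[
 h^r(\xi)=\big(g(r\xi),\,rA(r\xi),\,r^2c(r\xi)\big)\,.
\]
This family is smooth across $r=0$, where it is the flat background $h^0$. For $r>0$ it
is the pull-back of the rescaled background $h_r$ under $\xi\mapsto r\xi$. If $|\m|$
denotes the number of derivatives in $\m$, then \eqref{eq:contact} gives
\[
 \gamma[h^r]=r^m\,Q(\log r)\,,\qquad m=Nd+|\m|-|\beta|-D(|I|-1)\,,
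\]
where $Q(\log\lambda)=\lambda^{-Nd}\gamma[h_\lambda]$ is a polynomial. The left hand side
is smooth at $r=0$. Hence either $Q=0$, or $Q$ is constant and $m\in\N_0$. In particular
$\Sc_\lambda\zeta_I=\zeta_I$.

Let $m\in\N_0$, and write $h^r=h^0+y(r)+r^{m+1}\tilde h(r)$ with
$y(r)=\sum_{k=1}^mr^ky_k$ and $\tilde h$ smooth. The $y_k$ are Taylor terms of $g$, $A$
and $c$, and they lie in a fixed finite dimensional space $Y$ of polynomials in $\xi$.
Since $\gamma[h^0+y(r)+v\tilde h(r)]$ is smooth in $(r,v)$, we have
\[
 r^m\gamma[h]=\gamma[h^r]=\gamma[h^0+y(r)]+O(r^{m+1})\,.
\]
The function $y\mapsto\gamma[h^0+y]$ is smooth near $0\in Y$ and does not depend on $h$.
Its Taylor expansion therefore expresses $\gamma[h]$ as a fixed polynomial in
$y_1,\dots,y_m$. In normal coordinates, these Taylor terms are fixed polynomials in the
Riemann tensor, $A$, $c$ and their covariant derivatives \cite{ABP73,Ep75}. Finally, the
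coefficients are equivariant under $SO(D)$, by invariance under arrows. By Weyl's theorem
\cite{We39}, such equivariant polynomials are contractions with the metric and the
Levi-Civita tensor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We first show that, for any universal contact terms, $t^Z$ is covariant and obeys
\eqref{eq:wf}--\eqref{eq:scal}. Reality and invariance under arrows and bijections are
clear. Since $Z_J(F^\varphi)=Z_J(F)^\varphi$, the maps $\bigotimes_JZ_J$ intertwine the
operators $\Upsilon_W$, which gives \eqref{eq:equiv}. On $C_{J,J'}$ the blocks meeting
both $J$ and $J'$ drop out of \eqref{eq:tZ}, and the remaining terms intertwine the
operators $\Delta_P^{J,J'}$. This gives \eqref{eq:fact}. The identity
$\Sc_\lambda(t^Z)=(\Sc_\lambda t)^Z$ gives \eqref{eq:scal}. The components of $t^Z$ are
obtained from those of $t$ by push-forward to partial diagonals, followed by differential
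operators with jointly smooth coefficients, and both operations preserve \eqref{eq:wf}.
The condition on $\zeta_1$ makes $Z_1$ the identity in degree at most one. This proves the
converse statement.

Given $\hat t$, we choose $\zeta_I$ in degree $N$ by induction on $N+|I|$. Suppose that
$\hat t=t^Z$ for all smaller values of this sum, the contact terms not yet chosen being set
to zero. Let $z=\hat t_I-t^Z_I$ in degree $N$. By \eqref{eq:equiv} and the inductive
hypothesis, $z$ is independent of $P$. By \eqref{eq:fact} it vanishes on every $C_{J,J'}$,
so it is supported on the thin diagonal. Along a smooth family, its components are thus
locally finite sums of transversal derivatives of $\delta$, whose coefficients are
distributions in $(s,x)$ \cite[Thm.~2.3.5]{Ho1}. These coefficients are obtained by
integrating $z$ against polynomials in the transversal variables. They are smooth by
\eqref{eq:wf} and \cite[Thm.~8.2.12]{Ho1}. Define $\zeta_I$ in degree $N$ by
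\[
 \int_M\psi\,\zeta_I(F)=z\Big(\frac1{|I|}\sum_{i\in I}\psi(x_i)\,F\Big)\,,
 \qquad\psi\in C^\infty(M)\,.
\]
Integration by parts brings $\zeta_I$ to the form \eqref{eq:contact}. It inherits from $z$
the hypotheses of Lemma~\ref{lem:poly}, so it is universal. Including it in \eqref{eq:tZ}
adds $\int_M\zeta_I(F)=z(F)$ to $t_I^ZF$ in degree $N$. It changes no other term with the
same or a smaller value of $N+|I|$. This completes the induction.
\end{proof}

\begin{remark}
For $\beta=0$ and fields without derivatives, the weight $m$ in Lemma~\ref{lem:poly} is
$Nd-D(|I|-1)$, the dimension found in \cite[Sec.~5.2]{DDR19}. The terms with $\beta\neq0$
are not displayed there, but they do occur. For instance, if $D=4$, one can add to the
product of two Wick cubes a multiple of the Laplacian of $\delta(x_1,x_2)$.
\end{remark}

\end{document}
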